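\documentclass[12pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\BES}{\mathrm{BES}}

\begin{document}

\title[Markov property of the concave majorant]{A short proof of the Markov property of the concave majorant of Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the concave majorant of a Brownian motion $B$, and let $D_t$ be its first vertex after time $t$. Ouaki and Pitman showed that $(K'(t),K(t),K(t)-B(t),D_t-t)$ is a time-homogeneous Markov process, and described its semigroup. We prove their theorem by one change of variable, from the Gaussian variable $B(t)$ to the slope $K'(t)$. Neither the Poisson description of $K$ nor the excursion decomposition of $K-B$ is used. The same change of variable gives the joint law at a fixed time, and in particular the $\chi_5$ distribution of $2K(1)-B(1)$.
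\end{abstract}

\maketitle

\section{Introduction}

The study of the concave majorant of Brownian motion goes back to Groeneboom \cite{gro83}. He showed that its faces form a Poisson point process and that, given the faces, the path lies below them in independent Brownian excursions. Other proofs and extensions appear in \cite{pit83,bass,cin92,pitmanross}, and marginal laws in \cite{cd01}. From this theory Ouaki and Pitman \cite{op} derived a Markovian description of the path and its majorant as time runs forward. This note gives a direct proof of their theorem.

Let $B$ be a standard Brownian motion, let $K$ be the least concave function above $B$ on $[0,\infty)$, and let $K'$ be the right derivative of $K$. As in \cite{op}, a \emph{vertex} is a time at which $K=B$. Put
\[
G_t:=\sup\{s<t:K(s)=B(s)\},\qquad D_t:=\inf\{s>t:K(s)=B(s)\}.
\]

\begin{notation}
We write $\phi$ for the standard normal density and $f_X$ for the density of a random variable $X$. For $a,y>0$, the inverse Gaussian density
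\[
f_{a,y}(s):=\frac{y}{\sqrt{2\pi s^3}}\exp\Big(-\frac{(y-as)^2}{2s}\Big),\qquad s>0,
\]
has mean $y/a$, and $f^*_{a,y}(s):=(a/y)\,s f_{a,y}(s)$ is its size-biased version.

A $\BES^0(3,a)$ is the norm of a three-dimensional Brownian motion started at the origin with a drift of magnitude $a$. For $a,w>0$ and $y\ge0$, let $Q_{a,y,w}$ be the law of the path which follows a three-dimensional Bessel bridge $Z$ from $(0,y)$ to $(w,0)$, and then an independent $\BES^0(3,a)$ process $R$. The integral of a functional $F$ under this law is written $Q_{a,y,w}F$.
\end{notation}

\subsection{Fixed time analysis}
Fix $t>0$ and split $B$ into three independent pieces:
\[
X:=\frac{B(t)}{t},\qquad \beta:=(B(s)-sX)_{0\le s\le t},\qquad W:=(B(t+u)-B(t))_{u\ge0}.
\]
For $a,y>0$ define
\begin{equation}\label{qm}
q(a):=\max_{u\ge0}\,\{W(u)-au\},\qquad m(y):=\min_{0\le s<t}\frac{y-\beta(s)}{t-s},
\end{equation}
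and let $\sigma(a)$ be the first time at which the maximum is attained. Let $m'$ be the right derivative of the concave function $m$.

The line of slope $a$ that rests on the future of $B$ passes through the point $(t,B(t)+q(a))$. The line through this point that rests on the past has slope $X+m(q(a))$. At $a=K'(t)$ the two lines coincide, and this equation can be solved for $X$.

\begin{prop}\label{slope}
Almost surely, the slope $A:=K'(t)$ satisfies
\begin{equation}\label{ident}
X=A-m(q(A)),\qquad K(t)-B(t)=q(A),\qquad D_t-t=\sigma(A)>0,
\end{equation}
and $K$ is affine on $[t,D_t]$. Given $(\beta,W)$, the density of $A$ at $a>0$ is $J(\beta,a,q(a),\sigma(a))$, where
\begin{equation}\label{J}
J(\beta,a,y,w):=f_X(a-m(y))\,\big(1+w\,m'(y)\big).
\end{equation}
\end{prop}

This density involves the future $W$ only through the pair $(q(a),\sigma(a))$. That is the reason for the following theorem, which is Theorem 1.5 in the first arXiv version of \cite{op}. Let $E:=(0,\infty)\times\bR\times[0,\infty)\times(0,\infty)$.

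\begin{thm}[Ouaki and Pitman]\label{main}
The process
\[
\Psi(t):=(K'(t),\,K(t),\,K(t)-B(t),\,D_t-t),\qquad t\ge0,
\]
is a time-homogeneous Markov process. For $\xi=(a,k,y,w)\in E$, its transition kernel $P_u(\xi,\cdot)$ is the law of the following vector $\Psi^\xi(u)$.
\begin{itemize}
\item If $u<w$, then
\[
\Psi^\xi(u):=(a,\ k+au,\ Z(u),\ w-u),
\]
where $Z$ is a three-dimensional Bessel bridge from $(0,y)$ to $(w,0)$.
\item If $u=w+r$ with $r\ge0$, then
\[
\Psi^\xi(u):=(a-C'(r),\ k+au-C(r),\ R(r)-C(r),\ D^R_r-r),
\]
where $R$ is a $\BES^0(3,a)$ with convex minorant $C$, and $D^R_r$ is the first vertex of $C$ after $r$.
\end{itemize}
\end{thm}

The initial value $\Psi(0)=(\infty,0,0,0)$ is deterministic. We adjoin it to $E$ and take $P_u(\Psi(0),\cdot)$ to be the law of $\Psi(u)$, so only times $t>0$ need to be considered.

\begin{remark}
The proof in \cite{op} rests on both of Groeneboom's structure theorems \cite[Theorems 2.1 and 2.2]{gro83}. It then uses the strong Markov property of the process of vertices indexed by inverse slope, the Markov property of the excursion straddling $t$, and Williams' path decomposition at the random slope $K'(t)$. The proof below uses only Williams' decomposition at a deterministic slope, and uses it only to identify the kernel (see Remark \ref{kernel}).

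Several ingredients have earlier sources. Pitman \cite{pit83} approached $K$ through Williams' decomposition, combined with time inversion. Balabdaoui and Pitman \cite{bp} used the independence of $\beta$ and $X$ for the majorant on a finite interval. Finding a density by freezing all but one Gaussian coordinate is the stratification method described in \cite{dls}. What we add is the explicit inversion \eqref{ident} and its use to prove the Markov property.
\end{remark}

Proposition \ref{slope} also gives the law at a fixed time, found in \cite[Proposition 1.2]{op} and in part in \cite{cd01}. Let $I:=K(1)-K'(1)$.

\begin{cor}\label{law}
The vector $\big(K'(1),\,I,\,K(1)-B(1),\,D_1-1,\,G_1/(1-G_1)\big)$ has density
\begin{equation}\label{five}
4ay\,\phi(a+b+y)\,(1+s+sr)\,f_{a,y}(s)\,f_{y,b}(r)
\end{equation}
at $(a,b,y,s,r)\in(0,\infty)^5$. Its first four coordinates have density
\begin{equation}\label{four}
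4y\,\phi(a+b+y)\,\big(a f_{a,y}(s)+(b+y)f^*_{a,y}(s)\big),
\end{equation}
its first three have density $4y(a+b+y)\phi(a+b+y)$, and $2K(1)-B(1)$ has the $\chi_5$ distribution.
\end{cor}

\subsection{Fixed slope analysis}
The Markov property yields the Chapman--Kolmogorov equations from almost every state, and \cite{op} does not discuss the remaining states. As a supplement, which is not used in the proofs of the results above, we check that there are no exceptions. This is done by starting $\Psi$ at the time when its slope falls below a fixed level.

\begin{prop}\label{ck}
For every $\xi\in E$ and $s,u\ge0$, we have $P_s(\xi,E)=1$ and $P_{s+u}(\xi,\cdot)=\int P_s(\xi,d\eta)P_u(\eta,\cdot)$.
\end{prop}

\section{Fixed time analysis}

We first recall the classical decomposition of a Brownian motion with negative drift at its maximum. Put
\[
\Gamma_a(u):=q(a)+au-W(u),\qquad u\ge0.
\]

\begin{thm}[Williams \cite{wil}]\label{williams}
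Fix $a>0$. The variable $q(a)$ is exponential with rate $2a$. Given $q(a)=y$, the time $\sigma(a)$ has density $f_{a,y}$. Given $(q(a),\sigma(a))=(y,w)$, the process $\Gamma_a$ has law $Q_{a,y,w}$.
\end{thm}

Williams describes the path before the maximum as a Brownian motion with drift $+a$ run until it hits $y$. For its identification with a Bessel bridge, given its duration, see \cite{bcp}. For the identification of the path after the maximum with a $\BES^0(3,a)$, see \cite{rp}.

\begin{proof}[Proof of Proposition \ref{slope}]
Almost surely $W(u)/u\to0$ as $u\to\infty$, $\limsup_{u\downarrow0}W(u)/u=\infty$, and $\sup W=\infty$. Also $\beta(t)=0$. Hence the extrema in \eqref{qm} are attained, $q(a)$ and $\sigma(a)$ are positive, $q(0+)=\infty$ and $m(\infty)=\infty$.

As a maximum of affine functions, $q$ is convex, and $-\sigma(a)<0$ is a subgradient at $a$. So $q$ is strictly decreasing, and $q'=-\sigma$ off a countable set. As a minimum of increasing affine functions, $m$ is concave and increasing. Therefore
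\[
h(a):=a-m(q(a))
\]
is a locally Lipschitz increasing bijection from $(0,\infty)$ onto $\bR$, with $h'(a)=1+\sigma(a)m'(q(a))$ off a countable set. Since $h$ depends only on $(\beta,W)$, which is independent of $X$, the variable $A:=h^{-1}(X)$ has conditional density $f_X(h(a))h'(a)$. This is \eqref{J}.

It remains to identify $A$. Consider the line $\ell(s):=B(t)+q(A)+A(s-t)$. Since $A-X=m(q(A))$, we have
\begin{align*}
\ell(s)-B(s)&=q(A)-\beta(s)-(t-s)\,m(q(A)), && 0\le s<t,\\
\ell(t+u)-B(t+u)&=\Gamma_A(u), && u\ge0.
\end{align*}
By \eqref{qm}, both expressions are nonnegative. The first vanishes at some $s<t$, and the second vanishes for the first time at $u=\sigma(A)$. Thus $B\le K\le\ell$, and by concavity $K=\ell$ on $[s,t+\sigma(A)]$. This gives $K'(t)=A$ and \eqref{ident}.
\end{proof}

We need one elementary fact about concave majorants. For $v>0$,
\begin{equation}\label{restrict}
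\parbox{0.8\textwidth}{on each of $[0,v]$ and $[v,\infty)$, $K$ is the least concave function that dominates $B$ and is at least $K(v)$ at $v$.}
\end{equation}
Indeed, replace $K$ on that interval by its minimum with another such function. The result is concave on each side of $v$ and lies below $K$, with equality at $v$. It is therefore concave, and since it dominates $B$, it equals $K$.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $t>0$ and put $V_a:=(\beta,a,q(a),\sigma(a))$.

\emph{The past is a function of $V_A$.} By \eqref{ident}, $V_A$ determines $X$, hence $B$ on $[0,t]$, and also $\Psi(t)$. By \eqref{restrict} it then determines $K$ on $[0,t]$. For $s<t$, the time $D_s$ is the infimum of the vertices in $(s,t]$ if there are any, and is $D_t$ otherwise. So $V_A$ determines $(\Psi(s))_{s\le t}$.

\emph{The future is a function of $\Psi(t)$ and $\Gamma_A$.} Write $\Psi(t)=\xi=(a,k,y,w)$, so that $B(t+u)=k+au-\Gamma_A(u)$. Let $Z$ be the restriction of $\Gamma_A$ to $[0,w]$, let $R:=\Gamma_A(w+\cdot)$, and let $C$ be the convex minorant of $R$. For $u\le w$ we have $K(t+u)=k+au$. For $u\ge w$, \eqref{restrict} at the vertex $t+w$ gives $K(t+u)=k+au-C(u-w)$. Hence, path by path,
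\begin{equation}\label{future}
\Psi(t+u)=\Psi^\xi(u),\qquad u\ge0,
\end{equation}
where the right side is built from this pair $(Z,R)$.

\emph{The law of $\Gamma_A$ given $V_A$.} For nonnegative measurable $H$ and $F$,
\begin{equation}\label{key}
\begin{aligned}
\bE\big[H(V_A)F(\Gamma_A)\big]
&=\int_0^\infty\bE\big[H(V_a)J(V_a)\,F(\Gamma_a)\big]\,da\\
&=\int_0^\infty\bE\big[H(V_a)J(V_a)\,Q_{a,q(a),\sigma(a)}F\big]\,da\\
&=\bE\big[H(V_A)\,Q_{A,q(A),\sigma(A)}F\big].
\end{aligned}
\end{equation}
The first and last equalities are Proposition \ref{slope}. The middle one is Theorem \ref{williams} for each fixed $a$, together with the independence of $\beta$ and $W$.

So, given $(\Psi(s))_{s\le t}$ with $\Psi(t)=(a,k,y,w)$, the process $\Gamma_A$ has law $Q_{a,y,w}$. By \eqref{future}, $\Psi(t+u)$ then has law $P_u(\Psi(t),\cdot)$.
\end{proof}

\begin{remark}\label{kernel}
The Markov property and its homogeneity in time do not depend on Theorem \ref{williams}. The computation \eqref{key} is valid if $Q_{a,y,w}$ is simply defined as a conditional law of $\Gamma_a$ given $(q(a),\sigma(a))=(y,w)$. This law does not involve $t$, and by scaling it can be chosen measurably in $a$.
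\end{remark}

\begin{proof}[Proof of Corollary \ref{law}]
Take $t=1$ and $Y:=q(A)$. By Doob's transformation, $\beta(s)=(1-s)W^*(s/(1-s))$ for a Brownian motion $W^*$ independent of $(X,W)$. Define $q^*$ and $\sigma^*$ from $W^*$ as $q$ and $\sigma$ were defined from $W$. The substitution $u=s/(1-s)$ in \eqref{qm} gives $m(y)=y-q^*(y)$. For all but countably many $y$, the minimizer in \eqref{qm} is unique and $m'(y)=1+\sigma^*(y)$.

By Proposition \ref{slope} and Theorem \ref{williams}, $Y$ has a density given $\beta$, so it avoids these exceptional values. The minimizer for $y=Y$ is the time before $1$ at which $\ell$ meets $B$. Hence
\[
G_1/(1-G_1)=\sigma^*(Y),\qquad I=X+Y-A=q^*(Y).
\]
Now use \eqref{J}, and apply Theorem \ref{williams} to $W$ with slope $a$ and to $W^*$ with slope $y$. The required density is
\[
\phi(a+b-y)\,\big(1+s(1+r)\big)\cdot 2ae^{-2ay}f_{a,y}(s)\cdot 2ye^{-2yb}f_{y,b}(r).
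\]
This is \eqref{five}, because $\phi(a+b-y)e^{-2y(a+b)}=\phi(a+b+y)$. Since $f_{y,b}$ has mean $b/y$, integration in $r$ gives \eqref{four}, and integration in $s$ then gives the three-dimensional density. Finally, $2K(1)-B(1)=A+I+Y$ has density
\[
4z\phi(z)\int_0^z y(z-y)\,dy=\tfrac23z^4\phi(z),\qquad z>0,
\]
which is that of $\chi_5$.
\end{proof}

\begin{remark}
In \cite{op} the last two coordinates are $v=1/G_1=1+1/r$ and $w=D_1=1+s$. In these variables \eqref{five} has a factor $y^2$, and its exponent contains $a^2w+b^2v$. The display in the first arXiv version omits that factor and interchanges $v$ and $w$ in these two terms. The marginals stated there agree with ours.
\end{remark}

\section{Fixed slope analysis}

Let $(\cG_t)$ be the natural filtration of the right-continuous process $\Psi$. Put $\Gamma^t(u):=K(t)+uK'(t)-B(t+u)$, and write $Q_\xi:=Q_{a,y,w}$ for $\xi=(a,k,y,w)$. We have shown that for each fixed $t>0$, the law of $\Gamma^t$ given $\cG_t$ is $Q_{\Psi(t)}$.

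The map $\xi\mapsto Q_\xi$ is weakly continuous on $E$, for the topology of locally uniform convergence of paths. To see this, take a unit vector $e\in\bR^3$ and realize
\[
Z(u)=\big|(1-u/w)\,ye+\sqrt w\,\mathbf b(u/w)\big|,\qquad R(u)=|\mathbf B(u)+aue|,
\]
where $\mathbf b$ and $\mathbf B$ are an independent standard Brownian bridge and Brownian motion in $\bR^3$.

\begin{proof}[Proof of Proposition \ref{ck}]
Let $\xi=(a,k,y,w)$. For $s<w$ the claim is the Markov property of the bridge $Z$. So let $s=w+r$ with $r\ge0$.

Let $\tau$ be the first time at which $B(v)-av$ is maximal. Since $\{\tau\le v\}=\{K'(v)\le a\}$, the time $T:=\tau+r$ is a stopping time of $(\cG_t)$. By Theorem \ref{williams}, $R(v):=B(\tau)+av-B(\tau+v)$ is a $\BES^0(3,a)$. By \eqref{restrict}, $\Psi(\tau+\cdot)$ is the process $\Psi^\xi(w+\cdot)$ built from this $R$, up to a $\cG_T$-measurable shift of the second coordinate. The kernels commute with such shifts. It therefore suffices to show that $\Psi(T)\in E$, and that $\Psi(T+u)$ has law $P_u(\Psi(T),\cdot)$ given $\cG_T$.

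We have $0<K'(T)\le a$ because $B$ is unbounded above, and $D_T<\infty$ because $D_n<\infty$ for all integers $n\ge1$. To see that $D_T>T$, note that $C$ has slopes in $[0,a]$. If $r=0$, then $R(v)/v\to\infty$ as $v\downarrow0$, so $R>C$ on some interval $(0,\varepsilon)$. If $r>0$, then $\liminf_{v\downarrow0}(R(r+v)-R(r))/v=-\infty$ almost surely, as for Brownian motion, so $R(r)>C(r)$. Thus $\Psi(T)\in E$. Since $K$ is affine on any interval free of vertices, \eqref{future} holds at time $T$, with $\Gamma^T$ in place of $\Gamma_A$.

Let $T_n:=2^{-n}\lceil2^nT\rceil$, let $\Lambda\in\cG_T$, and let $F$ be bounded and continuous. Summing the fixed time result over the values of $T_n$ gives
\[
\bE\big[F(\Gamma^{T_n});\Lambda\big]=\bE\big[Q_{\Psi(T_n)}F;\Lambda\big].
\]
As $n\to\infty$, we have $\Psi(T_n)\to\Psi(T)$ and $\Gamma^{T_n}\to\Gamma^T$. Hence $\Gamma^T$ has law $Q_{\Psi(T)}$ given $\cG_T$, and \eqref{future} completes the proof.
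\end{proof}

\end{document}
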